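\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\tr}[1]{{}^{t}\!#1}
\DeclareMathOperator{\im}{Im}

\title[Theta functions and Mahler measures]{Degeneration of Riemann theta functions via Mahler measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Wilms and of de Jong--Shokrieh on the mean value of $\log\|\theta\|$ in a degenerating family of principally polarized abelian varieties. The remainder term is an average of Mahler measures over a compact set of Fourier series, and it converges because the Mahler measure is continuous. This continuity is reduced to Hurwitz's theorem in one variable. The proof also yields the constant term of the asymptotic formula.
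\end{abstract}
\maketitle

\section{Introduction}
In Arakelov theory, the Faltings height of a principally polarized abelian variety is related to the N\'eron--Tate height of its theta divisor by a sum of local terms, see Autissier \cite{Aut06} and de Jong--Shokrieh \cite{dJS22}. The archimedean terms are integrals of the Riemann $\theta$-function, and the non-archimedean terms are tropical moments. This note is about the theorem that the former degenerate to the latter.

We write $M[x]=\tr{x}Mx$ for a symmetric matrix $M$. Let $\tau$ be a point of the Siegel upper half-space $\HH_g$, let $Y=\im\tau$, and let $A=\CC^g/(\ZZ^g+\tau\ZZ^g)$ be the corresponding principally polarized abelian variety, with Haar probability measure $\mu$. Put
\begin{align*}
\theta(\tau,z)&=\sum_{n\in\ZZ^g}\exp(\pi i\tau[n]+2\pi i\,\tr{n}z),\\
\|\theta\|^2(\tau,z)&=(\det Y)^{1/2}\exp(-2\pi Y^{-1}[\im z])\,|\theta(\tau,z)|^2.
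\end{align*}
The second function descends to $A$, and the number
$$I(A)=\log\int_A\|\theta\|^2\,d\mu-\int_A\log\|\theta\|^2\,d\mu$$
is an invariant of the principally polarized abelian variety $A$. The normalization is such that $\int_A\|\theta\|^2d\mu=2^{-g/2}$, see \cite[Proposition 8.5.6]{BL04}.

Let $\Delta$ be the open unit disc and $\Delta^*=\Delta\setminus\{0\}$. A family $f$ of such varieties over $\Delta^*$ determines a polarized real torus $\Sigma_f$ with tropical moment $I(\Sigma_f)$; the definitions are given in Sections \ref{sec_tori} and \ref{sec_families}. We will prove the following result, which is \cite[Theorem 1.1]{Wil21}.

\begin{Thm}[Wilms, de Jong--Shokrieh]\label{mainthm}
For every smooth family $f\colon\mathscr{A}\to\Delta^*$ of principally polarized complex abelian varieties, the function
$$E(t)=I(\mathscr{A}_t)+I(\Sigma_f)\log|t|+\frac{\dim\Sigma_f}{2}\log(-\log|t|)$$
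extends to a continuous function on $\Delta$.
\end{Thm}

The difficulty is that $\log\|\theta\|$ is unbounded along a divisor which moves and degenerates with $t$. We deal with it by integrating over the real directions first. This turns $\theta(\tau,z+\tau b)$, a Fourier series in $z$ with constant term $1$, into its Mahler measure. If $b$ ranges over a fundamental domain built from a Voronoi cell, these series stay in a compact set as $t\to0$. The Mahler measure is continuous, hence bounded on this set, and the bounded convergence theorem finishes the proof.

Wilms \cite[Sections 4 and 5]{Wil21} computes the limit of a rescaling of $\|\theta\|$ along each section $a+\tau b$ by splitting the theta series and estimating the pieces. He then discards the zero set of the limit, exchanges limit and integral, and uses Hironaka's resolution of singularities to see that the resulting integral is finite. In the proof below, one inequality for Fourier coefficients replaces the estimates. One elementary lemma gives the finiteness of the integrals, their continuity on $\Delta^*$, and the exchange of limit and integral, for which no separate argument is given in \cite{Wil21}. Zero sets in several variables never have to be examined. The theorem was obtained independently by de Jong and Shokrieh \cite[Section 6]{dJS21}. For the degeneration of $\|\theta\|$ itself over a toroidal compactification, see \cite{BBHdJ26}.

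We claim no novelty for the use of Voronoi cells. They are a classical tool for degenerating theta series, see \cite{Nam76} or \cite[Theorem 4]{ACSS20}. To our recollection the proof in \cite{dJS21} also integrates over a Voronoi domain, although we have not compared it with ours line by line. The continuity of the Mahler measure for polynomials of bounded degree is due to Boyd \cite{Boy98}. We prove the version for entire functions by averaging along a dense line in the torus, a device familiar from almost periodic functions \cite{JT45} and related to the Boyd--Lawton limit formula \cite{Law83}. Our contribution is the observation that this lemma and compactness take care of all the analysis in Theorem \ref{mainthm}.

The limit produced by the proof is easy to evaluate. In the notation of Sections \ref{sec_tori} and \ref{sec_families}, let $B$ be the Gram matrix of $\Sigma_f$, let $V$ be its Voronoi cell, let $A_0$ be the abelian part of the degeneration, and let $W$ be the matrix in \eqref{equ_square}.

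\begin{Cor}\label{cor_constant}
The extension in Theorem \ref{mainthm} satisfies
$$E(0)=I(A_0)-\frac12\log\det\Bigl(\frac{B}{\pi}\Bigr)+2\pi\int_VW[x]\,dx.$$
\end{Cor}

\subsubsection*{Outline}
Sections \ref{sec_tori} and \ref{sec_families} contain the standard material needed to state the theorem. The compactness statement is established in Section \ref{sec_theta}. In Section \ref{sec_proof} we deduce Theorem \ref{mainthm} and prove the lemma on Mahler measures. Corollary \ref{cor_constant} is derived in Section \ref{sec_constant}.

\section{Real tori and Voronoi cells}\label{sec_tori}
In this section we express the tropical moment as an integral over the Voronoi cell, as in \cite{dJS22}.

For a positive definite symmetric matrix $B\in\RR^{r\times r}$, the \emph{polarized real torus} $\Sigma_B$ is $\RR^r/\ZZ^r$ with the inner product $\tr{x}By$. Multiplication by $B$ identifies it with the model $\RR^r/B\ZZ^r$ used in \cite{Wil21}. Its \emph{tropical moment} is
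$$I(\Sigma_B)=\int_{\RR^r/\ZZ^r}\min_{n\in\ZZ^r}B[x+n]\,dx.$$
The \emph{Voronoi cell} is the compact set
$$V=\{x\in\RR^r\mid B[x+n]\ge B[x]\text{ for all }n\in\ZZ^r\}.$$
Let $V^\circ$ be the subset on which the inequality is strict for all $n\ne0$. The integral translates of $V$ cover $\RR^r$, those of $V^\circ$ are disjoint, and $V\setminus V^\circ$ lies in a countable union of hyperplanes. So $V$ is a fundamental domain for $\ZZ^r$ up to a null set, and
\begin{equation}\label{equ_moment}
I(\Sigma_B)=\int_VB[x]\,dx.
\end{equation}
We allow dimension $0$ throughout. A point then has volume $1$, empty determinants and the theta function are $1$, and both invariants $I$ are $0$.

\section{Period matrices of degenerating families}\label{sec_families}
This section recalls the form of the period map by which $\Sigma_f$ is defined. Let $f\colon\mathscr{A}\to\Delta^*$ be a smooth family of principally polarized abelian varieties of dimension $g\ge1$. By \cite[\S17]{Nam76} there are an integer $k\ge1$, a decomposition $g=g_1+g_2$, a positive definite symmetric matrix $B\in\mathbb{Q}^{g_2\times g_2}$, and a holomorphic map $S$ from $\Delta$ to the symmetric complex $g\times g$ matrices, such that $S(s)+\frac{k\log s}{2\pi i}N$ is a period matrix of $\mathscr{A}_{s^k}$ for $s\in\Delta^*$, where
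$$N=\begin{pmatrix}0&0\\0&B\end{pmatrix},\qquad S(0)=\begin{pmatrix}S_1&S_3\\ \tr{S_3}&S_2\end{pmatrix},\qquad S_1\in\HH_{g_1}.$$
One sets $\Sigma_f=\Sigma_B$, so that $\dim\Sigma_f=g_2$. Our proof applies to any choice of these data. We put $A_0=\CC^{g_1}/(\ZZ^{g_1}+S_1\ZZ^{g_1})$, and we split vectors as $x=(x_1,x_2)$ according to $g=g_1+g_2$.

For each $t\in\Delta^*$ choose a value of $\log t$ and put $\sigma_t=S(\exp(\frac1k\log t))$. Then $\sigma_t\to\sigma_0=S(0)$ as $t\to0$, and $\mathscr{A}_t$ has the period matrix $\tau_t$ with imaginary part $Y_t$ given by
\begin{equation}\label{equ_period}
\tau_t=\sigma_t+\frac{\log t}{2\pi i}N,\qquad Y_t=\im\sigma_t+L_tN,\qquad L_t=-\frac{\log|t|}{2\pi}.
\end{equation}

We record two facts of linear algebra. Write $R_j=\im S_j$. After dividing its last $g_2$ rows by $L_t$, the matrix $Y_t$ tends to $\left(\begin{smallmatrix}R_1&R_3\\0&B\end{smallmatrix}\right)$. Hence
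\begin{equation}\label{equ_det}
\lim_{t\to0}L_t^{-g_2}\det Y_t=\det R_1\det B>0.
\end{equation}
Moreover, completing the square gives
\begin{equation}\label{equ_square}
(\im\sigma_0)[x]=R_1^{-1}[R_1x_1+R_3x_2]+W[x_2],\qquad W=R_2-\tr{R_3}R_1^{-1}R_3.
\end{equation}
In particular, $\im\sigma_0+\kappa N$ is positive definite for all large real $\kappa$.

\section{Compactness of the translated theta functions}\label{sec_theta}
In this section we show that suitable translates of $\theta(\tau_t,\cdot)$ remain in a compact set of non-zero functions. Let $\mathcal{F}$ be the space of $\ZZ^g$-periodic entire functions on $\CC^g$ which are not identically zero, with the metrizable topology of locally uniform convergence. For $\tau\in\HH_g$ and $b\in\RR^g$ put $\theta_{\tau,b}(z)=\theta(\tau,z+\tau b)$. Then
$$\theta_{\tau,b}(z)=\sum_{n\in\ZZ^g}c_n(\tau,b)\exp(2\pi i\,\tr{n}z),\qquad c_n(\tau,b)=\exp\bigl(\pi i(\tau[n+b]-\tau[b])\bigr).$$
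Since $c_0=1$, we have $\theta_{\tau,b}\in\mathcal{F}$. We let $b$ vary in
$$D=[0,1]^{g_1}\times V,$$
which is compact and, up to a null set, a fundamental domain for $\ZZ^g$.

\begin{Pro}\label{pro_compact}
There is a compact set $K\subseteq\mathcal{F}$ which contains $\theta_{\tau_t,b}$ for all $b\in D$ and all sufficiently small $t$. If $b\in D$ and $b_2\in V^\circ$, then $\theta_{\tau_t,b}$ converges in $K$, as $t\to0$, to
$$F_b(z)=\theta(S_1,z_1+S_1b_1+S_3b_2).$$
\end{Pro}
\begin{proof}
By the definition of $V$, we have $q_n(b)=B[n_2+b_2]-B[b_2]\ge0$ for $b\in D$ and $n\in\ZZ^g$. Fix $\kappa$ such that $P_t=\im\sigma_t+\kappa N$ is positive definite at $t=0$. For small $t$, the matrices $P_t$ are bounded and uniformly positive definite, and $L_t\ge\kappa$. Therefore
\begin{align*}
|c_n(\tau_t,b)|&=\exp\bigl(-\pi P_t[n]-2\pi\,\tr{n}P_tb-\pi(L_t-\kappa)q_n(b)\bigr)\\
&\le\exp(-\epsilon|n|^2+C|n|)=:M_n
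\end{align*}
with $\epsilon,C>0$ independent of $n$, of $b\in D$ and of small $t$.

The families $(a_n)_{n\in\ZZ^g}$ of complex numbers with $a_0=1$ and $|a_n|\le M_n$ form a compact space in the product topology. As $\sum_nM_ne^{2\pi r|n|}<\infty$ for every $r$, the map $(a_n)\mapsto\sum_na_n\exp(2\pi i\,\tr{n}z)$ from this space to $\mathcal{F}$ is continuous. We take its image as $K$.

By the same continuity, the second assertion can be checked on each coefficient. By \eqref{equ_period},
$$c_n(\tau_t,b)=t^{q_n(b)/2}\exp(\pi i\sigma_t[n]+2\pi i\,\tr{n}\sigma_tb).$$
If $n_2\ne0$, then $q_n(b)>0$ and this tends to $0$. If $n_2=0$, then $q_n(b)=0$ and it tends to $\exp(\pi iS_1[n_1]+2\pi i\,\tr{n_1}(S_1b_1+S_3b_2))$. These limits are the coefficients of $F_b$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{sec_proof}
We begin this section by rewriting $I(A)$ in terms of the \emph{Mahler measure}
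$$m(F)=\int_{\TT}\log|F(a)|\,da,\qquad F\in\mathcal{F},\quad\TT=\RR^g/\ZZ^g.$$
Lemma \ref{lem_mahler} below shows that $m$ is finite and continuous on $\mathcal{F}$.

Let $A$ have period matrix $\tau$ with imaginary part $Y$. The map $(a,b)\mapsto a+\tau b$ carries the Lebesgue measure on $\TT\times D$ to $\mu$, and
$$\log\|\theta\|^2(\tau,a+\tau b)=\tfrac12\log\det Y-2\pi Y[b]+2\log|\theta_{\tau,b}(a)|.$$
This function is bounded above, so we may integrate over $a$ first. We get
\begin{equation}\label{equ_I}
I(A)=-\tfrac12\log(2^g\det Y)+2\pi\int_DY[b]\,db-2\int_Dm(\theta_{\tau,b})\,db.
\end{equation}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The map $(\tau,b)\mapsto\theta_{\tau,b}$ from $\HH_g\times D$ to $\mathcal{F}$ is continuous. Since $m$ is continuous and $D$ is compact, \eqref{equ_I} is continuous in $\tau$. Hence $E$ is continuous on $\Delta^*$, and it remains to find its limit at $0$.

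By \eqref{equ_period} we have $2\pi Y_t[b]=2\pi(\im\sigma_t)[b]-B[b_2]\log|t|$. Inserting this into \eqref{equ_I} and using \eqref{equ_moment} gives
$$E(t)=-\frac12\log\frac{2^g\det Y_t}{(2\pi L_t)^{g_2}}+2\pi\int_D(\im\sigma_t)[b]\,db-2\int_Dm(\theta_{\tau_t,b})\,db.$$
The first term converges by \eqref{equ_det}, and the second because $\sigma_t\to\sigma_0$. By Proposition \ref{pro_compact} and the continuity of $m$, the last integrand is bounded in absolute value by $\max_K|m|$ for small $t$, and it tends to $m(F_b)$ for almost every $b$. The bounded convergence theorem gives the finite limit
\begin{equation}\label{equ_limit}
\lim_{t\to0}E(t)=-\tfrac12\log\bigl(\det(2R_1)\det(B/\pi)\bigr)+\int_D\bigl(2\pi(\im\sigma_0)[b]-2m(F_b)\bigr)\,db,
\end{equation}
as required.
\end{proof}

\begin{Lem}\label{lem_mahler}
The Mahler measure is a continuous function $m\colon\mathcal{F}\to\RR$.
\end{Lem}
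\begin{proof}
We first show that $\ell(h)=\int_0^1\log|h(s)|\,ds$ is finite and continuous on the space of non-zero entire functions $h$ of one variable. Let $h_j\to h$ locally uniformly, and choose a closed disc $U\supseteq[0,1]$ such that $h$ has no zero on $\partial U$. By Hurwitz's theorem we can write, for large $j$,
$$h(s)=u(s)\prod_{\nu=1}^d(s-\rho_\nu),\qquad h_j(s)=u_j(s)\prod_{\nu=1}^d(s-\rho_{\nu,j}),\qquad\rho_{\nu,j}\to\rho_\nu,$$
where the $\rho_\nu$ are the zeros of $h$ in $U$, and $u,u_j$ are entire and have no zero in $U$. Then $u_j\to u$ uniformly on $\partial U$, hence on $U$, and so $\ell(u_j)\to\ell(u)$. A linear factor with root $\rho=x+iy$ contributes $\int_{-x}^{1-x}\log|s-iy|\,ds$. This is finite and continuous in $\rho$ by dominated convergence, because $\log|s-iy|\ge\log|s|$. Thus $\ell(h)$ is finite and $\ell(h_j)\to\ell(h)$.

Now choose $v\in\RR^g$ with rationally independent coordinates. By Kronecker's theorem, $\RR v$ is dense in $\TT$. For $(F,a)\in\mathcal{F}\times\TT$ consider the entire function $h_{F,a}(s)=F(a+sv)$, which depends continuously on $(F,a)$. It is non-zero for \emph{every} $(F,a)$: otherwise $F$ would vanish on a dense subset of $\TT$, hence on $\RR^g$, hence identically. So $\ell(h_{F,a})$ is a continuous real function on $\mathcal{F}\times\TT$. Since $\log|F|$ is bounded above on $\TT$, translation invariance and Tonelli's theorem give
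$$m(F)=\int_0^1\!\int_\TT\log|F(a+sv)|\,da\,ds=\int_\TT\ell(h_{F,a})\,da.$$
As $\TT$ is compact, the right hand side is finite and continuous in $F$.
\end{proof}

\section{The constant term}\label{sec_constant}
In this last section we evaluate the limit \eqref{equ_limit}.

\begin{proof}[Proof of Corollary \ref{cor_constant}]
For $(a,b)\in\TT\times D$ put $w=a_1+S_1b_1+S_3b_2$. Then $F_b(a)=\theta(S_1,w)$ and $\im w=R_1b_1+R_3b_2$. By \eqref{equ_square},
$$2\pi(\im\sigma_0)[b]-2\log|F_b(a)|=2\pi W[b_2]+\tfrac12\log\det R_1-\log\|\theta\|^2(S_1,w).$$
For fixed $b_2$, the point $w$ is distributed on $A_0$ according to the Haar measure, so the mean of $-\log\|\theta\|^2(S_1,w)$ is $I(A_0)+\frac{g_1}{2}\log2$. Hence the integral in \eqref{equ_limit} equals
$$2\pi\int_VW[x]\,dx+\tfrac12\log\det(2R_1)+I(A_0),$$
and the corollary follows.
\end{proof}

For the Tate curve, $\tau_t=\frac{\log t}{2\pi i}$, we have $B=1$, $V=[-\frac12,\frac12]$ and $W=0$. We obtain
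$$I(\mathscr{A}_t)=-\tfrac1{12}\log|t|-\tfrac12\log(-\log|t|)+\tfrac12\log\pi+o(1).$$
This agrees with the classical formula $I(A)=-\frac12\log(2\im\tau)-2\log|\eta(\tau)|$ for elliptic curves, where $\eta$ is Dedekind's function.

\end{document}
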